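\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\bar\tau}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability of roll waves in the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that stability of roll waves of the viscous Saint-Venant equations at small viscosity is governed by the limiting discontinuous wave of Dressler, for every Froude number $F>2$ and every amplitude. If the Dressler wave is strongly spectrally stable, the viscous waves are diffusively spectrally stable, hence nonlinearly stable. If it has a growing mode, they are spectrally unstable. On bounded frequencies the periodic Evans function converges to the inviscid Evans--Lopatinski determinant, despite the sonic point in each period, and high frequencies are always stable. The inviscid determinant vanishes at $\lambda=0$ for all Floquet exponents. Viscosity opens this root into an exponentially small loop of spectrum, which we locate and show to be stable whenever the Dressler wave is.
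\end{abstract}

\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, the Saint-Venant equations for shallow flow down an incline are
\begin{equation}\label{SV}
\tau_t-u_x=0,\qquad u_t+p(\tau)_x=f(\tau,u)+\nu\,(b(\tau)u_x)_x,
\end{equation}
\[
p=\frac1{2F^2\tau^2},\qquad f=1-\tau u^2,\qquad b=\tau^{-2}.
\]
Here $\tau$ is the reciprocal of the depth, $u>0$ the velocity, $F$ the Froude number and $\nu\ge0$ the viscosity. For $F>2$ uniform flow is unstable, and one observes periodic trains of bores called \emph{roll waves}.

These waves have two stability theories. For $\nu=0$ they are the discontinuous solutions of Dressler \cite{Dr}. Noble \cite{N1} and Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{JNRYZ} expressed their spectral stability through a periodic Evans--Lopatinski determinant, and \cite{JNRYZ} computed the stability diagram, which contains an open region of stable waves. For $\nu>0$ the waves are smooth. Diffusive spectral stability is then known to imply nonlinear stability \cite{JZN,RZ1}; see also \cite{N2}. The spectral condition has been verified by a computer-assisted proof in the Korteweg--de Vries limit $F\to2$ \cite{Ba,BJNRZ}, and has otherwise been studied numerically or formally \cite{BM,BJNRZ}.

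It was observed in \cite{JNRYZ} that the inviscid and viscous low-frequency stability boundaries nearly agree. To our knowledge, however, it has remained open whether stability of a Dressler wave implies stability of the viscous waves near it. The results on the limit $\nu\to0$ that we know of concern existence of profiles \cite{Ha}, convergence on bounded time intervals \cite{LB}, or scalar fronts without sonic points \cite{BR}.

We settle this question using the strategy that Zumbrun \cite{Z} developed for detonations in the ZND limit. One divides frequencies into regions and space into zones. The translational mode of the shock layer then supplies the front variable of the inviscid problem, so that a normalized Evans function converges to the Evans--Lopatinski determinant. Two features of roll waves are absent from \cite{Z}. First, each period contains a sonic point, where fast and slow modes cannot be separated. Second, $\lambda=0$ is an inviscid eigenvalue for \emph{every} Floquet exponent, so convergence of spectra alone cannot decide stability.

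\subsection{Assumptions}

Primes denote $d/dx$, and subscripts $\tau,u,q$ denote partial derivatives. If $(\tau,u)$ solves \eqref{SV}, then $(s^{-2}\tau,su)(x/s^4,t/s)$ solves it with viscosity $s^3\nu$. We use this to fix the wave speed at $c=1/F$. A traveling wave has $u=q-c\tau$ with $q$ constant, and
\begin{equation}\label{prof}
\nu c\,(b\tau')'+g_\tau\tau'=r,\qquad g:=p+c^2\tau,\qquad r(\tau;q):=f(\tau,q-c\tau).
\end{equation}
In terms of the sound speed $a=c\tau^{-3/2}$ we have $g_\tau=c^2-a^2$, which vanishes at the sonic value $\tau=1$.

Let $F>2$ and $q^0=1+c$. The cubic $r(\cdot;q^0)$ is positive on $(0,1)$, has $r_\tau(1)=2c-1<0$, and is negative between $1$ and its next zero $\tau_0<F+1$. Hence $\sigma:=r(\cdot;q^0)/g_\tau$ is analytic and negative on $(0,\tau_0)$. Our standing assumption is the following.

\medskip
(H) \quad $F>2$, $1<\tau_+<\tau_0$, and $\tau_-<1$ is defined by $g(\tau_-)=g(\tau_+)$.
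\medskip

The \emph{Dressler wave} $\tau^0$ solves $\tau'=\sigma(\tau)$ on $(0,X^0)$, decreases from $\tau_+$ to $\tau_-$, and is extended periodically. It is sonic at one point $x_s\in(0,X^0)$. Up to scaling, (H) describes all Dressler waves. The next proposition, proved in Appendix \ref{app}, provides the viscous waves that we study. They are canard cycles in the sense of \cite{KS}, as in \cite{Ha}.

\begin{proposition}\label{profiles}
Assume {\rm(H)}. For small $\nu>0$ there are $q=q^0+O(\nu)$ and an $X$-periodic solution $\bt$ of \eqref{prof} with the following properties.

{\rm(P1)} $\bt(0)=1$, $\bt'(0)>0$, and $\bt=1$ at a point $x_+\in(0,X)$ and at $x_-:=x_+-X$. As $\nu\to0$, $X\to X^0$, $x_+\to x_s$, the range of $\bt$ tends to $[\tau_-,\tau_+]$, and $\bt\to\tau^0$ locally uniformly away from the shocks.

{\rm(P2)} $-C\le\bt'\le C/\nu$. Where $\operatorname{dist}(x,X\Z)\ge\nu^{4/5}$, the function $\bt'-\sigma(\bt)$ and its first three derivatives are $O(\nu)$.

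{\rm(P3)} For each $\delta>0$ there are $\theta,C>0$ such that
\[
\int_{x_1}^{x_2}\frac{g_\tau}{b}(\bt)\,dx\ge\theta|x_2-x_1|-C\nu
\]
whenever $0\le x_1\le x_2\le x_+-\delta$ or $x_-+\delta\le x_2\le x_1\le0$.
\end{proposition}

Unless stated otherwise, $C$ and $\theta$ denote positive constants independent of $\nu$.

\subsection{Main results}

Let $\gamma=e^{i\xi}$, $\xi\in[-\pi,\pi]$, be the Floquet multiplier. The inviscid determinant is $\lambda\Delta(\lambda,\gamma)$, with $\Delta$ defined in Section \ref{inv}. It is analytic for $\Re\lambda>-2\eta$, where $\eta:=(F-2)/4$. With $r_\pm=r(\tau_\pm;q^0)$, we have $\Delta(0,\gamma)=\kappa(\gamma-1)$, where
\begin{equation}\label{kappa}
\kappa=\frac{6(r_--r_+)}{F(F-2)}\Big(\frac{\tau_+r_--\tau_-r_+}{r_--r_+}-\frac{F+1}3\Big).
\end{equation}
The Dressler wave is \emph{unstable} if $\Delta$ has a zero with $\Re\lambda>0$ and $|\gamma|=1$. It is \emph{strongly stable} if the following two conditions hold.

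\medskip
(S1) \quad $\Delta(\lambda,\gamma)\ne0$ for $\Re\lambda\ge0$, $|\gamma|=1$, $(\lambda,\gamma)\ne(0,1)$.

(S2) \quad $\Delta_\lambda(0,1)\ne0$, and the root $\lambda_0(\xi)$ through $(0,1)$ has $\partial_\xi^2\Re\lambda_0(0)<0$.
\medskip

Let $L$ be the linearization of \eqref{SV} about the viscous wave in its moving frame, and let $L_\xi$ be its restriction to functions with multiplier $e^{i\xi}$. The eigenvalues of $L_\xi$ are the zeros of the Evans function $E(\lambda,e^{i\xi})$ of Section \ref{visc}. The wave is \emph{diffusively spectrally stable} if the following hold, for some $\theta_\nu>0$.

\medskip
(D1) \quad $\operatorname{spec}L\subset\{\Re\lambda<0\}\cup\{0\}$.

(D2) \quad $\Re\operatorname{spec}L_\xi\le-\theta_\nu\xi^2$.

(D3) \quad $0$ is an eigenvalue of $L_0$ of algebraic multiplicity two, and the two spectral curves issuing from it have different slopes at $\xi=0$.

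\begin{proposition}[\cite{JZN,RZ1}; see also \cite{BJNRZ}]\label{nonlin}
Let $\bar U(x-ct)$ be a periodic wave of \eqref{SV}, $\nu>0$, satisfying {\rm(D1)--(D3)}, and let $s$ be large enough. If $e_0=\|U(\cdot,0)-\bar U\|_{L^1\cap H^s}$ is small, the solution $U$ is global, and there is a phase $\psi(x,t)$ with $\|\psi\|_{L^\infty}\le C_\nu e_0$ such that
\[
\|U(\cdot+ct+\psi(\cdot,t),t)-\bar U\|_{L^p}\le C_\nu e_0(1+t)^{-\frac12(1-\frac1p)},\qquad 2\le p\le\infty .
\]
\end{proposition}

\begin{theorem}\label{main}
Assume {\rm(H)}, and let $\nu>0$ be sufficiently small. If the Dressler wave is strongly stable, then the wave of Proposition \ref{profiles} satisfies {\rm(D1)--(D3)} and is nonlinearly stable in the sense of Proposition \ref{nonlin}. If the Dressler wave is unstable, in particular if $\kappa<0$, then $L$ has spectrum in $\Re\lambda>0$.

Moreover, the following hold with no stability hypothesis.

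{\rm(i)} There is $R_0$, independent of $\nu$, such that $L$ has no spectrum in $\{\Re\lambda\ge0,\ |\lambda|\ge R_0\}$.

{\rm(ii)} For each $R>0$ there are nonvanishing analytic functions $N^\nu(\lambda)$ such that, as $\nu\to0$,
\[
\gamma^{-1}N^\nu(\lambda)E(\lambda,\gamma)\to\lambda\Delta(\lambda,\gamma)
\]
uniformly for $\Re\lambda\ge-\eta$, $|\lambda|\le R$, $\frac12\le|\gamma|\le2$.

{\rm(iii)} If $\kappa\ne0$, there are numbers $0<\varepsilon_\pm\le Ce^{-\theta/\nu}$ and an analytic curve of eigenvalues $\lambda_1(\xi)$ of $L_\xi$ such that, uniformly in $\xi$,
\begin{align}
\lambda_1(\xi)&=\frac{1+o(1)}{\kappa}\Big(\varepsilon_+(e^{i\xi}-1)+\varepsilon_-(e^{-i\xi}-1)\Big),\label{loop}\\
\Re\lambda_1(\xi)&=-\frac{1+o(1)}{\kappa}\,(\varepsilon_++\varepsilon_-)(1-\cos\xi).\label{reloop}
\end{align}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{pII} and \ref{pIII}, part (ii) is Proposition \ref{pI}, and part (iii) is Proposition \ref{ploop}. The stability and instability assertions are Proposition \ref{final}, combined with Proposition \ref{nonlin}.
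\end{proof}

\begin{remark}
By the scaling above, the theorem applies at any fixed viscosity to sufficiently deep and long waves of a given Dressler shape.
\end{remark}

\subsection{Discussion and open problems}

Theorem \ref{main} transfers the inviscid stability diagram to the viscous equations, away from its neutral boundaries. Conditions (S1)--(S2) are hypotheses on the inviscid wave. We do not verify them here, and the evidence for them in \cite{JNRYZ} is partly numerical. The point of the theorem is that no further condition is needed, neither on the shock layer nor on the small loop.

The loop arises because the smooth arcs of a Dressler wave can be translated independently. Viscosity couples neighboring arcs through an exponentially small effect at the sonic point, related to the resonance of Ackerberg and O'Malley \cite{AO}. Loops of the same form occur for long trains of pulses \cite{SS}. We avoid exponential asymptotics by using an exact formula for $E(0,\gamma)$, and we obtain the sign of the loop from a parity argument at $\gamma=-1$.

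Two other ideas are borrowed. The weighted estimate in Region II is modeled on the inviscid damping estimates of Rodrigues and Zumbrun \cite{RZ2}. The estimate in Region III adapts the effective-velocity method used for large isentropic shocks in \cite{VY,HH}.

The constants in Proposition \ref{nonlin} depend on $\nu$, and \eqref{reloop} suggests that relaxation takes an exponentially long time. It would be interesting to describe the nonlinear dynamics on that time scale. We also leave open transverse perturbations, and the corresponding question for free-surface Navier--Stokes roll waves, whose existence is studied in \cite{AW}.

\section{The inviscid Evans--Lopatinski determinant}\label{inv}

\subsection{Linearization}

Put $\cD=\lambda-c\,\partial_x$. With coefficients evaluated on the wave, the eigenvalue equations for $\nu\ge0$ are
\begin{equation}\label{eig}
\cD\tau=u',\qquad \cD u-(a^2\tau)'=f_\tau\tau+f_uu+\nu\big(\cD(b\tau)\big)'.
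\end{equation}
For the viscous term we used $b(\tau)u_x=b(\tau)\tau_t$. If $\lambda\ne0$, set $V=(u+c\tau)/\lambda$. Then $\tau=V'$ and $u=\cD V$, and \eqref{eig} becomes
\begin{equation}\label{sys}
\begin{gathered}
V'=\tau,\qquad y'=r_\tau\tau+\lambda(f_u-\lambda)V,\\
\nu c(b\tau)'+(g_\tau-\nu\lambda b)\tau=y+2c\lambda V,
\end{gathered}
\end{equation}
where the last equation defines $y$. We use \eqref{sys} also at $\lambda=0$.

Now let $\nu=0$. Then $y=g_\tau V'-2c\lambda V$, and
\begin{equation}\label{invode}
(g_\tau V')'-(r_\tau+2c\lambda)V'+\lambda(\lambda-f_u)V=0 .
\end{equation}
If a shock is displaced by $-k_0e^{\lambda t}$, the linearized Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[V]=k_0[\tau^0],\qquad[y]=k_0[r],
\end{equation}
where $[\tau^0]=\tau_+-\tau_->0$ and $[r]=r_+-r_-<0$.

\subsection{The stability determinant}

At the regular singular point $x_s$ we have $(g_\tau)'=r_\tau(1)$ and $f_u=-2$. In the power series recursion for \eqref{invode}, the coefficient of $(x-x_s)^n$ is multiplied by $n\big((n-1)r_\tau(1)-2c\lambda\big)$. This is nonzero if $n\ge2$ and $\Re\lambda>-2\eta$. The data
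\[
V(x_s)=2c,\qquad V'(x_s)=\lambda+2
\]
satisfy the recursion for $n=1$. They therefore determine a solution $(V_*,y_*)$ on $[0,X^0]$ that is analytic in $x$ and $\lambda$.

\begin{definition}
We set $\Delta(\lambda,\gamma)=\gamma A(\lambda)-B(\lambda)$, where $A$ and $B$ are the values of $[r]V_*-[\tau^0]y_*$ at $x=0$ and $x=X^0$, respectively.
\end{definition}

By \eqref{RH}, $\Delta=0$ exactly when $V_*$ extends to a mode with multiplier $\gamma$. Up to normalization and the use of mass coordinates, $\lambda\Delta$ is the determinant of \cite{N1,JNRYZ}. At $\lambda=0$,
\[
V_*=2c+k(\tau^0-1),\qquad y_*=kr,\qquad k=\frac2{\sigma(1)}=-\frac6{F(F-2)}.
\]
This gives $A(0)=B(0)=\kappa$, with $\kappa$ as in \eqref{kappa}.

\begin{lemma}\label{large}
For large real $\lambda$, $0<A(\lambda)<B(\lambda)$. In particular $\Delta(\cdot,\gamma)\not\equiv0$ for $|\gamma|=1$. If $\kappa<0$ the Dressler wave is unstable, and {\rm(S1)} implies $\kappa>0$.
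\end{lemma}

\begin{proof}
Write $V_*'/(\lambda V_*)=(c+a)^{-1}+e$. Then $e(x_s)=1/(c\lambda)$, and \eqref{invode} gives
\[
g_\tau e'=2a\lambda e+O(1+\lambda e^2).
\]
Since $g_\tau>0$ to the left of $x_s$ and $g_\tau<0$ to the right, the bound $|e|\le C/\lambda$ propagates from $x_s$ in both directions. Hence $V_*>0$, $V_*(X^0)/V_*(0)\to\infty$, and $y_*/V_*=-(c+a)\lambda+O(1)$. This proves the first claim. Thus $\Delta(\lambda,-1)<0$ for large real $\lambda$, while $\Delta(0,-1)=-2\kappa$, and the rest follows.
\end{proof}

\section{The viscous Evans function}\label{visc}

For $\nu>0$, let $M(\lambda)$ be the monodromy matrix of \eqref{sys}, and put
\[
E(\lambda,\gamma)=\det(M(\lambda)-\gamma).
\]
For $\lambda\ne0$ the systems \eqref{eig} and \eqref{sys} are conjugate. By continuity their monodromy matrices have the same characteristic polynomial for all $\lambda$. So $E$ is Gardner's Evans function \cite{Ga}. The zeros of $E(\cdot,e^{i\xi})$ are the eigenvalues of $L_\xi$, with multiplicity, and their union over $\xi$ is $\operatorname{spec}L$.

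At $\lambda=0$, system \eqref{sys} has the two periodic solutions
\[
(V,y,\tau)=(1,0,0),\qquad \Phi:=(\bt,r(\bt),\bt').
\]
Thus $M(0)-1$ has rank at most one. With $\mu:=\det M(0)>0$, it follows that
\begin{equation}\label{exact}
E(0,\gamma)=(\gamma-1)^2(\mu-\gamma),\qquad E_\lambda(0,1)=0 .
\end{equation}

We also record a consequence of (P3). If $\nu|\lambda|$ is small and $\nu c(b\tau)'+(g_\tau-\nu\lambda b)\tau=h$, then
\begin{equation}\label{fast}
|\tau(x)|\le C|\tau(0)|e^{-\theta|x|/\nu}+C\sup_{[0,x]}|h|,\qquad x_-+\delta\le x\le x_+-\delta .
\end{equation}
Here $[0,x]$ is the segment between $0$ and $x$. In words, integration away from the shock is stable in both directions.

\section{Region I: $|\lambda|\le R$}

In this section $\Re\lambda\ge-\eta$ and $|\lambda|\le R$, and constants may depend on $R$. We divide a period into the shock zone $[x_-+\delta,x_+-\delta]$ and the sonic zone $J=[x_+-\delta,x_++\delta]$.

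\subsection{The sonic zone}

Near $x_+$ we have $\bt'\le-\theta$. Write $\tau=\bt'k$, $K=k'$ and $w=b\bt'<0$. Using \eqref{prof}, system \eqref{sys} becomes $V'=\bt'k$ together with $\cR=0$, where
\begin{equation}\label{res}
\cR:=\nu c(wK)'+(r-\nu\lambda w)K-\lambda\big((2c\bt'+\nu w')k+(f_u-\lambda)V\big).
\end{equation}
The boundary value problem for this equation degenerates near $\lambda=0$. We therefore enlarge the solution space. Let $\mathcal S$ be the four-dimensional space of pairs $(V,k)$ on $J$ for which $V'=\bt'k$ and $\cR$ is a constant, denoted $\varrho$.

\begin{lemma}\label{sonic}
Fix $\delta>0$ small. For small $\nu$, the data
\[
V(x_+),\quad\tau(x_+),\quad K(x_+-\delta),\quad K(x_++\delta)
\]
are coordinates on $\mathcal S$, analytic in $\lambda$. They bound $|\varrho|$ and $\sup_J(|V|+|k|+|K|)$ uniformly in $\nu$. Suppose that the first two data are fixed and the last two are bounded. Then $(V,k)$ converges uniformly to a limit depending only on the first two, and
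\begin{equation}\label{rholim}
\varrho\to-\lambda\big(2c\,\tau(x_+)-(\lambda+2)V(x_+)\big).
\end{equation}
For the data $(V,\tau)(x_+)=(2c,\lambda+2)$ the limit is $V_*$. Finally, at $\lambda=0$,
\begin{equation}\label{expsmall}
|\varrho|\le Ce^{-\theta/\nu}\big(|K(x_+-\delta)|+|K(x_++\delta)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Translate $x_+$ to $0$. By (P2), the equation $\cR'=0$ has the form
\begin{equation}\label{Keq}
\nu c|w|K''-(r+O(\nu))K'-d\,K=O(|k|+|V|),\qquad d=(r_\tau-2c\lambda)\bt'+O(\nu).
\end{equation}
Since $2c\eta=|r_\tau(1)|/2$, we have $\Re d\ge\theta$ for small $\delta$ and $\nu$.

At an interior maximum of $|K|$ we have $\Re\bar KK'=0$ and $\Re\bar KK''\le-|K'|^2$. The imaginary part of the coefficient of $K'$ is $O(\nu)$, so it contributes at most $\nu c|w||K'|^2+C\nu|K|^2$. Consequently
\[
\sup|K|\le|K(-\delta)|+|K(\delta)|+C\sup(|k|+|V|),
\]
with $C$ independent of $\delta$. Also $\sup(|k|+|V|)\le C(|k(0)|+|V(0)|+\delta\sup|K|)$. For small $\delta$ these inequalities give the bound on $V,k,K$. In particular the map from $\mathcal S$ to the data is injective, hence an isomorphism. Testing \eqref{res} against a fixed function bounds $\varrho$.

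Along a subsequence, $(V,k,\varrho)$ converges to a limit with $k$ Lipschitz and
\[
rk'-\lambda\big(2c(\tau^0)'k+(f_u-\lambda)V\big)=\varrho .
\]
Letting $x\to0$ gives \eqref{rholim}. To see that the limit is unique, suppose $V(0)=k(0)=0$. For $x\ne0$, the bounded function $K$ satisfies $rK'+dK=O(|k|+|V|)$. Here $r$ has a simple zero at $0$ and has the sign of $x$. If $|K|$ exceeded $C\sup(|k|+|V|)$ at some point, it would grow without bound toward $x=0$. Thus $\sup|K|\le C\delta\sup|K|$, and $K=0$. Uniqueness gives convergence of the whole family and identifies $V_*$.

At $\lambda=0$ we have $\nu c(wK)'+rK=\varrho$. With $\phi(x)=\int_0^xr/(\nu cw)$, this integrates to
\[
\big[e^\phi wK\big]_{-\delta}^{\delta}=\frac\varrho{\nu c}\int_{-\delta}^\delta e^\phi\,dx .
\]
Since $\phi(\pm\delta)\le-\theta/\nu$ and $\int e^\phi\ge\theta\sqrt\nu$, we obtain \eqref{expsmall}.
\end{proof}

\subsection{The shock zone}

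Following \cite{Z}, we extract the translational mode. Since $\bt'(0)\neq0$, every solution of \eqref{sys} can be written uniquely as
\[
(V,y,\tau)=k_0\Phi+(\tilde V,\tilde y,\tilde\tau),\qquad\tilde\tau(0)=0 .
\]
We parametrize solutions by $\zeta=(\tilde V(0),\tilde y(0),k_0)\in\C^3$.

\begin{lemma}\label{shock}
For fixed $\zeta$, and away from $x=0$ in the shock zone, $(V,y)$ converges to the solution of the inviscid equations that satisfies \eqref{RH} and
\[
(V,y)(0^-)=(\tilde V,\tilde y)(0)+k_0(\tau_-,r_-).
\]
At the two ends of the zone, $K$ is uniformly bounded and $(V,k)$ converges.
\end{lemma}

\begin{proof}
The remainder satisfies $\tilde V'=\tilde\tau$ and
\begin{gather*}
\tilde y'=r_\tau\tilde\tau+\lambda(f_u-\lambda)(\tilde V+k_0\bt),\\
\nu c(b\tilde\tau)'+(g_\tau-\nu\lambda b)\tilde\tau=\tilde y+2c\lambda\tilde V+\lambda k_0(2c\bt+\nu b\bt').
\end{gather*}
The terms containing $k_0$ are bounded, by (P2). By \eqref{fast} and Gronwall's inequality, $\tilde\tau$ is uniformly bounded and $(\tilde V,\tilde y)$ is uniformly Lipschitz. Any limit of $(\tilde V,\tilde y)$ is continuous at $0$, so the jump of $(V,y)$ is that of $k_0(\bt,r(\bt))$. The limit solves the inviscid equations on each side, and is therefore unique.

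On $[x_+-2\delta,x_+-\delta]$ we have $K=O(1/\nu)$, by \eqref{sys}. There $\cR=0$ reads $\nu c(wK)'+(r-\nu\lambda w)K=O(1)$, with $r/w\ge\theta$. Hence $K=O(1)$ on the right half of this interval, and $k$ converges uniformly there. The other end is symmetric.
\end{proof}

\subsection{Convergence to $\lambda\Delta$}

\begin{proposition}\label{pI}
There is a nonvanishing analytic function $N(\lambda)=N^\nu(\lambda)$, real for real $\lambda$, such that
\[
D(\lambda,\gamma):=\gamma^{-1}N(\lambda)E(\lambda,\gamma)\to\lambda\Delta(\lambda,\gamma)
\]
uniformly for $\Re\lambda\ge-\eta$, $|\lambda|\le R$, $\frac12\le|\gamma|\le2$. Moreover $D(0,\gamma)=O(e^{-\theta/\nu})$.
\end{proposition}

\begin{proof}
Consider pairs consisting of an outer solution, with data $\zeta$, and an inner element of $\mathcal S$. On this seven-dimensional space take the seven linear forms
\begin{gather*}
(V,k,K)_{\rm in}(x_+-\delta)-(V,k,K)_{\rm out}(x_+-\delta),\\
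(V,k,K)_{\rm in}(x_++\delta)-\gamma\,(V,k,K)_{\rm out}(x_-+\delta),\qquad\varrho .
\end{gather*}
We compute their determinant in two coordinate systems.

First use the Cauchy data of the outer solution at $x_-+\delta$, those of the inner one at $x_+-\delta$, and $\varrho$. The determinant is then $\pm E(\lambda,\gamma)$.

Next use $\zeta$ and the coordinates of Lemma \ref{sonic}, writing
\[
(V,\tau)_{\rm in}(x_+)=\omega_1(2c,\lambda+2)+\omega_2(0,1).
\]
The change of coordinates is invertible, analytic in $\lambda$, real for real $\lambda$, and independent of $\gamma$. So the new determinant is $N_0(\lambda)E(\lambda,\gamma)$ with $N_0\ne0$. Use the two forms involving $K$ to eliminate $K_{\rm in}(x_+\pm\delta)$. This leaves a $5\times5$ determinant in $(\zeta,\omega_1,\omega_2)$. By Lemmas \ref{sonic} and \ref{shock} its entries are uniformly bounded and converge. The convergence is uniform in $\lambda$ by Vitali's theorem, since the lemmas hold on a slightly larger set.

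By \eqref{rholim}, the row $\varrho$ tends to the form $-2c\lambda\omega_2$. It remains to find the limiting minor with $\omega_2=0$. At the matching points, the inviscid variables $(V,k)$ and $W:=(V,y)$ are related invertibly. We transport the matching conditions to the shock using the inviscid solution operators, which are invertible, analytic in $\lambda$ and independent of $\gamma$. Up to sign, the four forms become
\[
W(0^-)+k_0([\tau^0],[r])-\omega_1W_*(0),\qquad\gamma W(0^-)-\omega_1W_*(X^0).
\]
Their determinant in $(W(0^-),k_0,\omega_1)$ is $\pm\gamma\Delta$. Thus $N_0E\to n(\lambda)\gamma\lambda\Delta$, with $n$ analytic, nonvanishing and real for real $\lambda$. Take $N=N_0/n$. At $\lambda=0$ the row $\varrho$ is exponentially small by \eqref{expsmall}, which gives the last assertion.
\end{proof}

\section{Region II: $1\ll|\lambda|\le C_0\nu^{-1/2}$}

\begin{proposition}\label{pII}
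For each $C_0$ there is $R_0$ such that, for small $\nu$, $L$ has no spectrum with $\Re\lambda\ge0$ and $R_0\le|\lambda|\le C_0\nu^{-1/2}$.
\end{proposition}

Suppose not. Then there is a sequence of nonzero solutions of \eqref{eig} with $|\gamma|=1$ and
\[
\nu\to0,\qquad|\lambda|\to\infty,\qquad\Re\lambda\ge0,\qquad\nu|\lambda|^2\le C_0^2 .
\]
In this section $o(1)$ refers to this sequence. Put $\ell=\nu^{3/4}$, so that $|\lambda|\ell\to0$, and put $v=\lambda V=u+c\tau$.

\subsection{The shock layer $|x|\le\ell$}

\begin{lemma}\label{layer}
Let $\beta=\sum_\pm(|v|+|y|)(\pm\ell)$. Then $y(\ell)-y(-\ell)=o(\beta)$. At $x=\pm\ell$,
\[
y=g_\tau\tau-2cv+o(\beta),\qquad|\partial_x^j(\tau,u)|\le C|\lambda|^j\beta\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
We have $v'=\lambda\tau$ and $y'=r_\tau\tau+(f_u-\lambda)v$. Let $Y=\sup_{|x|\le\ell}(|v|+|y|)$. By \eqref{fast},
\[
\tau=\tau(0)\,G(x)e^{\lambda x/c}+O(Y),
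\]
where $0<G\le Ce^{-\theta|x|/\nu}$ and $\int_{-\ell}^\ell G\ge\theta\nu$. Integrating $v'=\lambda\tau$ gives $\nu|\lambda\tau(0)|\le C\beta+o(Y)$. Hence
\[
|\lambda|\int_{-\ell}^\ell|\tau|\le C\beta+o(Y).
\]
The equations for $v$ and $y$ now give first $Y\le C\beta$, and then $y(\ell)-y(-\ell)=o(\beta)$.

On $\ell/2\le|x|\le\ell$ we have $\tau=O(\beta)$, and the coefficients have bounded derivatives. Differentiate the last equation of \eqref{sys}. Then $(b\tau)'$ solves the same stable scalar equation as $b\tau$, with source $O(|\lambda|\beta)$ and with size $O(\beta/\nu)$ at $|x|=\ell/2$. So $\tau'=O(|\lambda|\beta)$ for $3\ell/4\le|x|\le\ell$. A second differentiation gives $\tau''=O(|\lambda|^2\beta)$ at $\pm\ell$. The remaining claims follow from \eqref{sys} and $u=v-c\tau$.
\end{proof}

\subsection{The smooth zone $\ell\le x\le X-\ell$}

Norms and integrals are now taken over this interval. Its two endpoints are called the ends. Set
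\[
m_\pm=c\pm a,\qquad P=u+a\tau,\qquad S=u-a\tau .
\]
By \eqref{eig},
\begin{equation}\label{char}
\begin{aligned}
\lambda P-m_+P'&=-m_-a'\tau+f_\tau\tau+f_uu+\nu(\cD(b\tau))',\\
\lambda S-m_-S'&=m_+a'\tau+f_\tau\tau+f_uu+\nu(\cD(b\tau))',
\end{aligned}
\end{equation}
where $\cD(b\tau)=bu'-cb'\tau$. The speed $m_-$ changes sign at $x_+$, and we gain damping there by differentiating. Let $U_1=(P_1,S_1)=(P',S')$, $u_1=u'=(P_1+S_1)/2$, and
\[
\cN=\|U_1\|^2+\nu\|U_1'\|^2+\sum_{\rm ends}|U_1|^2 .
\]
By \eqref{char}, $\|(P,S)\|\le C|\lambda|^{-1}\cN^{1/2}$. In particular $\cN>0$.

At the ends, Lemma \ref{layer} and \eqref{char} give $\lambda P=m_+P_1+O(\beta)$ and $\lambda S=m_-S_1+O(\beta)$. Also
\[
2av=m_+P-m_-S,\qquad 2ay=-m_+^2P+m_-^2S+o(\beta).
\]
Hence $|\lambda|\beta\le C\cN^{1/2}$, and at the ends
\begin{equation}\label{ends}
|U_1'|\le C|\lambda|\cN^{1/2},\qquad 2a\lambda y=-m_+^3P_1+m_-^3S_1+o(\cN^{1/2}).
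\end{equation}

Differentiating \eqref{char} and writing $Q=\nu(bu_1')'$, we obtain
\begin{equation}\label{diff}
\begin{aligned}
\lambda P_1-m_+P_1'&=(e_++a')P_1+h_+S_1+Q+\rho_+,\\
\lambda S_1-m_-S_1'&=(e_--a')S_1+h_-P_1+Q+\rho_- .
\end{aligned}
\end{equation}
Here $h_\pm$ are bounded in $C^1$, $\|\rho_\pm\|=o(\cN^{1/2})$, and
\[
e_+=\frac{-m_-a'+f_\tau+af_u}{2a},\qquad e_-=\frac{-m_+a'-f_\tau+af_u}{2a}.
\]
The next lemma shows that the two equations decouple in energy estimates.

\begin{lemma}\label{cross}
If $h$ is bounded in $C^1$, then
\[
\int hP_1\bar S_1=o(\cN),\qquad\nu\int hP_1'\bar S_1'=o(\cN).
\]
\end{lemma}

\begin{proof}
Multiply the equations \eqref{diff} by $m_-$ and $m_+$, respectively, and add. This gives
\[
2cQ=\lambda(m_-P_1+m_+S_1)-2m_+m_-u_1'+O_{L^2}(\cN^{1/2}).
\]
Pair with $Q$, take real parts, and integrate by parts using \eqref{ends}. The first term contributes $O(|\lambda|\cN)$. The second contributes $-\nu\int(m_+m_-/b)(|bu_1'|^2)'=O(\cN)$. Thus
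\begin{equation}\label{Q}
\|Q\|^2\le C|\lambda|\cN .
\end{equation}

Next, \eqref{diff} and \eqref{Q} give
\[
(\lambda m_-+\bar\lambda m_+)P_1\bar S_1=m_+m_-(P_1\bar S_1)'+O_{L^1}(|\lambda|^{1/2}\cN).
\]
The factor $\lambda m_-+\bar\lambda m_+=2c\Re\lambda-2ia\Im\lambda$ has modulus at least $\theta|\lambda|$. Multiply by $h$ divided by this factor, a function that is $O(|\lambda|^{-1})$ in $C^1$, and integrate by parts. This proves the first claim.

By \eqref{diff} and \eqref{Q}, $P_1'=\lambda P_1/m_++O_{L^2}(|\lambda|^{1/2}\cN^{1/2})$. Substitute this, integrate by parts, and substitute again:
\[
\nu\int hP_1'\bar S_1'=\nu\lambda\int\frac h{m_+}P_1\bar S_1'+o(\cN)=-\nu\lambda^2\int\frac h{m_+^2}P_1\bar S_1+o(\cN).
\]
Since $\nu\lambda^2$ is bounded, the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pII}]
Let $(Z,m,e)$ be either $(P_1,m_+,e_++a')$ or $(S_1,m_-,e_--a')$. Let $\omega\ge\theta$ be a weight bounded in $C^1$. Pair the equation for $Z$ with $\omega Z$, and use $\Re\lambda\ge0$, \eqref{ends} and Lemma \ref{cross}. We find
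\begin{equation}\label{energy}
-\tfrac12\big[\omega m|Z|^2\big]_\ell^{X-\ell}+\int\Big(\frac{(\omega m)'}{2\omega}-e\Big)\omega|Z|^2+\frac\nu2\int\omega b|Z'|^2\le o(\cN).
\end{equation}

\emph{The sonic family.} Take $Z=S_1$ and $\omega=\exp(C_*\int_\ell^xm_-)$. The coefficient in parentheses is $\frac12C_*m_-^2+\frac12a'-e_-$. By (P2), $a'\ge\theta$. At the only zero $x_+$ of $m_-$ we have
\[
2ae_-=(g_\tau)'-r_\tau=O(\nu).
\]
So the coefficient is uniformly positive if $C_*$ is large. Both boundary terms have the good sign, because $m_-(\ell)\ge\theta$ and $m_-(X-\ell)\le-\theta$. Therefore
\begin{equation}\label{Ssmall}
\|S_1\|^2+\nu\|S_1'\|^2+\sum_{\rm ends}|S_1|^2=o(\cN).
\end{equation}

\emph{The transverse family.} Let $\Omega=m_+^3/a$. By Lemma \ref{layer}, \eqref{ends}, \eqref{Ssmall} and $|\gamma|=1$, the values of $\Omega|P_1|$ at the two ends differ by $o(\cN^{1/2})$. Take $Z=P_1$ and $\omega=e^{-\epsilon x}\Omega^2/m_+$ with $\epsilon>0$ fixed. The boundary term in \eqref{energy} is then at least $\theta\sum_{\rm ends}|P_1|^2-o(\cN)$. The coefficient in parentheses is
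\[
\frac{(a-c)a'-f_\tau-af_u}{2a}-\frac{\epsilon m_+}2 .
\]
By (P2) and $a_\tau=-3a/(2\tau)$, the numerator equals, up to $O(\nu)$,
\[
\frac{3a\,r}{2\bt(c+a)}+\bar u^2+2a\bt\bar u,\qquad\bar u=q-c\bt\ge\theta .
\]
This is uniformly positive. For $r\ge0$ that is clear. For $r<0$ we have $a<c+O(\nu)$ and $r>-\bt\bar u^2$, so the first term is at least $-\frac34\bar u^2-O(\nu)$. For small $\epsilon$ we conclude that \eqref{Ssmall} holds with $P_1$ in place of $S_1$. Hence $\cN=o(\cN)$, a contradiction.
\end{proof}

\section{Region III: $|\lambda|\ge C_0\nu^{-1/2}$}

\begin{proposition}\label{pIII}
There is $C_0$ such that, for small $\nu$, $L$ has no spectrum with $\Re\lambda\ge-1$ and $|\lambda|\ge C_0\nu^{-1/2}$.
\end{proposition}

\begin{proof}
Let $V$ be a solution with $|\gamma|=1$. Put
\[
j=f_uV+\lambda^{-1}r_\tau V',\qquad\lambda H=c\big(\cD V-\nu(bV')'\big)+a^2V' .
\]
Then $H$ has the same multiplier as $V$, and \eqref{eig} gives
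\begin{equation}\label{VH}
\lambda V-cV'-H'-\nu(bV')'=j,\qquad\lambda H-cH'-a^2V'=cj .
\end{equation}
Pair these with $V$ and $H/a^2$ over a period and take real parts:
\begin{multline}\label{id}
\Re\lambda\int\Big(|V|^2+\frac{|H|^2}{a^2}\Big)+\nu\int b|V'|^2+\frac c2\int(a^{-2})'|H|^2\\
=\Re\int j\Big(\bar V+\frac{c\bar H}{a^2}\Big).
\end{multline}
Since $a^{-2}=F^2\bt^3$, the one-sided bound in (P2) gives $(a^{-2})'\ge-C$. With $Z=\|V\|+\|H\|$ and $T=\|V'\|$, we obtain
\begin{equation}\label{III1}
\nu T^2\le CZ^2+C|\lambda|^{-2}T^2 .
\end{equation}

To bound $Z$, pair the first equation of \eqref{VH} with $V$ and take absolute values:
\[
|\lambda|\|V\|^2\le C(TZ+\nu T^2+Z^2).
\]
Next, \eqref{VH} gives $\lambda(H-cV)=(a^2-c^2)V'-c\nu(bV')'$ and $\|H'\|\le C(|\lambda|Z+T)$. Pairing the former with $H$ yields
\[
|\lambda|\|H\|^2\le C\big(|\lambda|\|V\|^2+TZ+\nu|\lambda|TZ+\nu T^2\big).
\]
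For large $|\lambda|$ the last two displays imply $Z^2\le C(|\lambda|^{-2}+\nu^2)T^2$. By \eqref{III1}, $\nu T^2\le C(C_0^{-2}\nu+\nu^2)T^2$. For large $C_0$ and small $\nu$ this forces $T=0$, and hence $Z=0$.
\end{proof}

\begin{lemma}\label{sign}
For small $\nu$, $E(\lambda,-1)>0$ for all real $\lambda\ge R_0$.
\end{lemma}

\begin{proof}
By Propositions \ref{pII} and \ref{pIII}, $E(\cdot,-1)$ has no zero on $[R_0,\infty)$. Fix $\nu$, and deform the periodic coefficients $a^2,b,f_\tau,f_u$ linearly to their averages, keeping $g_\tau=c^2-a^2$ and $r_\tau=f_\tau-cf_u$. Identity \eqref{id} remains valid. For one sufficiently large real $\lambda$, it excludes antiperiodic solutions along the whole deformation. So the sign of $\det(M+1)$ is that of the constant-coefficient problem. There the eigenvalues of $M$ are positive or occur in conjugate pairs, and $\det(M+1)>0$.
\end{proof}

\section{Eigenvalues near the origin}

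Fix $R\ge R_0$ so large that Lemma \ref{large} applies at $\lambda=R$. Take $N$ and $D$ from Proposition \ref{pI}.

\begin{proposition}\label{ploop}
If $\kappa\ne0$, then \eqref{loop} and \eqref{reloop} hold with $\varepsilon_+=N(0)$ and $\varepsilon_-=\mu N(0)$. These numbers are positive and $O(e^{-\theta/\nu})$.
\end{proposition}

\begin{proof}
We have $-N(R)E(R,-1)=D(R,-1)\to R\Delta(R,-1)<0$. By Lemma \ref{sign}, $N(R)>0$. Since $N$ is real and nonzero on $[0,R]$, also $N(0)>0$. By \eqref{exact},
\[
D(0,\gamma)=(\gamma-1)^2(\varepsilon_-\gamma^{-1}-\varepsilon_+).
\]
Taking $\gamma=-1$ and using Proposition \ref{pI} gives the bound on $\varepsilon_\pm$.

Write $D(\lambda,\gamma)=D(0,\gamma)+\lambda\Delta^\nu(\lambda,\gamma)$. Then $\Delta^\nu\to\Delta$, and $\Delta^\nu(0,1)=0$ exactly, by \eqref{exact}. Therefore
\[
G^\nu(z,\gamma):=\frac{\Delta^\nu((\gamma-1)z,\gamma)}{\gamma-1}
\]
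is analytic, including at $\gamma=1$. It converges locally uniformly to the corresponding function $G$ built from $\Delta$, and $G(0,\gamma)=\kappa$. With $\lambda=(\gamma-1)z$,
\begin{equation}\label{blow}
\frac{D(\lambda,\gamma)}{(\gamma-1)^2}=zG^\nu(z,\gamma)-\varepsilon_++\varepsilon_-\gamma^{-1}.
\end{equation}
For $\gamma$ in a fixed annulus around the unit circle, Rouch\'e's theorem gives a unique small zero $z_1(\gamma)$ of \eqref{blow}. It is analytic in $\gamma$ and tends to $0$ uniformly. Thus $\lambda_1=(\gamma-1)z_1$ satisfies
\[
\lambda_1=\frac{1+h(\gamma)}\kappa\Big(\varepsilon_+(\gamma-1)+\varepsilon_-(\gamma^{-1}-1)\Big),\qquad1+h=\frac\kappa{G^\nu(z_1,\gamma)} .
\]
Here $h\to0$ uniformly on the annulus, which proves \eqref{loop}.

To take real parts, note that $h(\bar\gamma)=\overline{h(\gamma)}$. So $\Im h(e^{i\xi})$ vanishes at $\xi=0$ and $\xi=\pm\pi$, and Cauchy's estimate gives $\Im h(e^{i\xi})=o(1)\sin\xi$. The expression in large parentheses equals
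\[
-(\varepsilon_++\varepsilon_-)(1-\cos\xi)+i(\varepsilon_+-\varepsilon_-)\sin\xi .
\]
Since $\sin^2\xi\le2(1-\cos\xi)$, we obtain \eqref{reloop}.
\end{proof}

\begin{proposition}\label{final}
Let $\nu$ be small. If the Dressler wave is unstable, then $L$ has spectrum in $\Re\lambda>0$. If it is strongly stable, then {\rm(D1)--(D3)} hold.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{pI} (with $R$ large enough), Lemma \ref{large} and Hurwitz's theorem.

Assume (S1)--(S2). Then $\kappa>0$ by Lemma \ref{large}, so \eqref{reloop} gives $\Re\lambda_1(\xi)\le-\theta_\nu\xi^2$.

Put $\kappa_1=\Delta_\lambda(0,1)\ne0$. Then $zG(z,1)=z(\kappa+\kappa_1z)$ has a second simple zero at $-\kappa/\kappa_1\ne0$. For $\gamma$ in a fixed neighborhood of $1$, \eqref{blow} therefore has a second analytic zero $z_2(\gamma)$. The curve $\lambda_2(\xi)=(e^{i\xi}-1)z_2$ converges to $\lambda_0(\xi)$ with all derivatives. Its real part is even in $\xi$ and vanishes at $0$. By (S2), $\Re\lambda_2\le-\theta\xi^2$ for $|\xi|\le\xi_0$, with $\xi_0$ independent of $\nu$. The slope of $\lambda_2$ at $\xi=0$ tends to $-i\kappa/\kappa_1\ne0$, while that of $\lambda_1$ tends to $0$.

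It remains to count zeros. By (S1)--(S2), the only zero of $\lambda\Delta(\cdot,\gamma)$ in $\Re\lambda\ge0$ is $\lambda=0$. It is double for $\gamma=1$ and simple otherwise. Decrease $\xi_0$ if necessary, and apply Rouch\'e's theorem and Proposition \ref{pI}.

For $|\xi|\le\xi_0$, $D$ has exactly two zeros in a fixed small disc around $0$, and these are $\lambda_1$ and $\lambda_2$. For $|\xi|\ge\xi_0$, it has exactly one zero in a possibly smaller fixed disc, namely $\lambda_1$. In both cases there is no other zero with $\Re\lambda\ge0$ and $|\lambda|\le R$. Propositions \ref{pII} and \ref{pIII} exclude larger $|\lambda|$. This proves (D1) and (D3).

Finally, for fixed $\nu$ the spectrum in $\Re\lambda\ge-1$ is bounded, by Proposition \ref{pIII}. So (D2) follows from the bounds on $\lambda_1$ and $\lambda_2$ by compactness.
\end{proof}

\appendix
\section{Construction of the profiles}\label{app}

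\begin{proof}[Proof of Proposition \ref{profiles}]
Fix a compact interval $I\subset(0,\tau_0)$ containing $[\tau_-,\tau_+]$ in its interior. On $I$ we have $r_q=-2\tau(q-c\tau)<0$ for $q$ near $q^0$.

\emph{Formal solution.} There are
\[
\hat\sigma=\sigma+\sum_{j=1}^6\nu^j\sigma_j(\tau),\qquad\hat q=q^0+\sum_{j=1}^6\nu^jq_j,
\]
with $\sigma_j$ smooth on $I$, such that
\[
\nu c(b\hat\sigma)_\tau\hat\sigma+g_\tau\hat\sigma-r(\tau;\hat q)=O(\nu^7).
\]
Indeed, at order $j$ the equation is $g_\tau\sigma_j=r_qq_j+(\text{known terms})$. We choose $q_j$ so that the right side vanishes at the simple zero $\tau=1$ of $g_\tau$.

\emph{Shooting.} For $|q-\hat q|\le\nu^6$, solve \eqref{prof} with
\[
\tau(0)=1,\qquad\nu c\tau'(0)=g(\tau_+)-g(1)>0 .
\]
While $\tau\in I$, the difference $e=\tau'-\hat\sigma(\tau)$ satisfies the linear equation
\begin{equation}\label{e}
\nu c(be)'+\big(g_\tau+\nu c(b\hat\sigma)_\tau\big)e=r(\tau;q)-r(\tau;\hat q)+O(\nu^7).
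\end{equation}
On bounded intervals of $x/\nu$, the solution converges to the layer $cb\dot\tau=g(\tau_+)-g(\tau)$. This layer increases from $\tau_-$ to $\tau_+$ and approaches its limits exponentially. So at $x=n\nu$, with $n$ large and fixed, $|\tau-\tau_+|+\nu|e|\le Ce^{-\theta n}+o(1)$.

Afterwards, as long as $\tau\in I$ and $\tau\ge1+\delta$, equation \eqref{e} gives
\[
|e|\le C\nu^{-1}e^{-\theta x/\nu}+C\nu^6 .
\]
Thus $\tau$ stays within $Ce^{-\theta n}+o(1)$ of $\tau^0$, with $n$ arbitrary. In the remaining range $1\le\tau\le1+\delta$ we have $g_\tau\ge0$, so \eqref{e} gives $e=O(\nu^5)$, and hence $\tau'\le-\theta$. The solution therefore reaches $\tau=1$ transversally, at a point $x_+\to x_s$ that depends continuously on $q$. In the same way, the backward solution reaches $\tau=1$ at a point $x_-\to x_s-X^0$.

\emph{Closing the orbit.} By variation of constants, $e(x_+)$ is $O(e^{-\theta/\nu})$ plus the integral of the right side of \eqref{e} against a positive kernel of mass at least $\theta$. The same holds for $-e(x_-)$. At $q=\hat q\pm\nu^6$, the right side of \eqref{e} has sign $\mp$ and modulus at least $\theta\nu^6$. So $e(x_+)-e(x_-)$ changes sign on the interval $|q-\hat q|\le\nu^6$. At a zero, $(\tau,\tau')$ takes the same value at $x_+$ and $x_-$, and the solution is periodic with $X=x_+-x_-$.

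\emph{Estimates.} Properties (P1) and (P3) follow from the description above. Since $0<e(0)\le C/\nu$, variation of constants gives $-C\nu^5\le e\le C/\nu$, which is the first part of (P2). At distance at least $\nu^{4/5}$ from $X\Z$ we have $e=O(\nu^5)$. Differentiating \eqref{e} then gives $\partial_x^je=O(\nu^{5-j})$ for $j\le3$, which completes (P2).
\end{proof}

\begin{thebibliography}{JNRYZ}

\bibitem[AW]{AW} D. Abraham and M. H. Wheeler, \emph{Global bifurcation for steady viscous roll waves on an incline}, arXiv:2607.21142 (2026).

\bibitem[AO]{AO} R. C. Ackerberg and R. E. O'Malley, \emph{Boundary layer problems exhibiting resonance}, Stud. Appl. Math. 49 (1970).

\bibitem[BM]{BM} N. J. Balmforth and S. Mandre, \emph{Dynamics of roll waves}, J. Fluid Mech. 514 (2004).

\bibitem[Ba]{Ba} B. Barker, \emph{Numerical proof of stability of roll waves in the small-amplitude limit for inclined thin film flow}, J. Differential Equations 257 (2014).

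\bibitem[BJNRZ]{BJNRZ} B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Stability of viscous St. Venant roll waves: from onset to infinite Froude number limit}, J. Nonlinear Sci. 27 (2017).

\bibitem[BR]{BR} P. Blochas and L. M. Rodrigues, \emph{Uniform asymptotic stability for convection-reaction-diffusion equations in the inviscid limit towards Riemann shocks}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024).

\bibitem[Dr]{Dr} R. F. Dressler, \emph{Mathematical solution of the problem of roll-waves in inclined open channels}, Comm. Pure Appl. Math. 2 (1949).

\bibitem[Ga]{Ga} R. A. Gardner, \emph{On the structure of the spectra of periodic travelling waves}, J. Math. Pures Appl. 72 (1993).

\bibitem[Ha]{Ha} J. H\"arterich, \emph{Existence of rollwaves in a viscous shallow water equation}, in EQUADIFF 2003, World Scientific, 2005.

\bibitem[HH]{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, J. Differential Equations 269 (2020).

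\bibitem[JNRYZ]{JNRYZ} M. A. Johnson, P. Noble, L. M. Rodrigues, Z. Yang and K. Zumbrun, \emph{Spectral stability of inviscid roll waves}, Comm. Math. Phys. 367 (2019).

\bibitem[JZN]{JZN} M. A. Johnson, K. Zumbrun and P. Noble, \emph{Nonlinear stability of viscous roll waves}, SIAM J. Math. Anal. 43 (2011).

\bibitem[KS]{KS} M. Krupa and P. Szmolyan, \emph{Relaxation oscillation and canard explosion}, J. Differential Equations 174 (2001).

\bibitem[LB]{LB} V. Le Blanc, \emph{Persistence of generalized roll-waves under viscous perturbation}, SIAM J. Math. Anal. 42 (2010).

\bibitem[N1]{N1} P. Noble, \emph{On the spectral stability of roll-waves}, Indiana Univ. Math. J. 55 (2006).

\bibitem[N2]{N2} P. Noble, \emph{Linear stability of viscous roll waves}, Comm. Partial Differential Equations 32 (2007).

\bibitem[RZ1]{RZ1} L. M. Rodrigues and K. Zumbrun, \emph{Periodic-coefficient damping estimates, and stability of large-amplitude roll waves in inclined thin film flow}, SIAM J. Math. Anal. 48 (2016).

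\bibitem[RZ2]{RZ2} L. M. Rodrigues and K. Zumbrun, \emph{Linear damping estimates for periodic roll wave solutions of the inviscid Saint-Venant equations and related systems of hyperbolic balance laws}, preprint.

\bibitem[SS]{SS} B. Sandstede and A. Scheel, \emph{On the stability of periodic travelling waves with large spatial period}, J. Differential Equations 172 (2001).

\bibitem[VY]{VY} A. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. 14 (2016).

\bibitem[Z]{Z} K. Zumbrun, \emph{Stability of detonation profiles in the ZND limit}, Arch. Ration. Mech. Anal. 200 (2011).

\end{thebibliography}

\end{document}
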